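\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\reg}{{\mathrm{reg}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Circle actions on locally conformally\\[3mm] pluriclosed manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
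A Hermitian metric is locally conformally pluriclosed if it is conformal,
on a covering, to a $dd^c$-closed metric on which the deck group acts by
homotheties. Let a compact complex manifold $M$ carry such a metric and a
holomorphic $S^1$-action, and assume that the weight bundle has non-trivial
monodromy along the orbits. We prove that $M$ has a locally conformally
K\"ahler (LCK) metric with positive potential, in the same Lee class.
Ornea and Verbitsky obtained a potential assuming that $M$ is already LCK.
In particular, given such an action, a locally conformally symplectic form
taming the complex structure is enough to embed $M$ in a Hopf manifold,
when $\dim_\C M>2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{LCK metrics and weaker structures}

Throughout, $(M,I)$ is a compact connected complex manifold with
$\dim_\C M>1$, and $\theta$ is a closed real $1$-form on $M$. We put
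$I\alpha=-\alpha\circ I$ for $1$-forms, and $d^c=i(\bar\partial-\partial)$.
The twisted differentials are $d_\theta=d-\theta\wedge$ and
$d^c_\theta=d^c-I\theta\wedge$. The flat line bundle defined by $d_\theta$
is {\bf the weight bundle}, and $[\theta]$ is {\bf the Lee class}.

\begin{definition}
A Hermitian form $\omega$ on $M$ is {\bf locally conformally K\"ahler}
(LCK) if $d_\theta\omega=0$, and {\bf locally conformally pluriclosed} if
$d_\theta d^c_\theta\omega=0$. A real $2$-form {\bf tames} $I$ if its
$(1,1)$-part is positive definite. If it is also $d_\theta$-closed, it is
a {\bf taming locally conformally symplectic} (LCS) form.
\end{definition}

An LCK form is a taming LCS form, and the $(1,1)$-part of a taming LCS form
is locally conformally pluriclosed. The LCK condition is strictly stronger,
even as a condition on $(M,I)$. Indeed, all compact complex surfaces with
odd $b_1$ have taming LCS forms \cite{AD}, while some Inoue surfaces of
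type $S^+$ have no LCK metric \cite{Bel}.

\subsection{Automorphic potentials}

Let $\tilde M$ be the smallest covering of $M$ on which $\theta=-dt$ for a
function $t$. Its deck group $\Gamma$ satisfies $\gamma^*t=t+\ell(\gamma)$,
where $\ell:\Gamma\to\R$ is an injective homomorphism. A form on $\tilde M$
is {\bf automorphic} if each $\gamma^*$ multiplies it by $e^{\ell(\gamma)}$.
The map $\alpha\mapsto e^t\alpha$ identifies forms on $M$ with automorphic
forms, and turns $d_\theta,d^c_\theta$ into $d,d^c$.

\begin{definition}
An LCK form $\omega$ has a {\bf positive potential} if $e^t\omega=dd^c\phi$
for a smooth automorphic function $\phi>0$ on $\tilde M$.
\end{definition}

In dimension at least $3$, a compact manifold with such a metric embeds
holomorphically in a linear Hopf manifold \cite{OV-pot,OV-rank}.

\subsection{Circle actions}

The following criterion is the main theorem of Ornea and Verbitsky
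\cite{OV-aut}. Positivity of the potential was established later, in
\cite{OV-pos} and by Istrati \cite{Is}.

\begin{theorem}\label{old}
Let $S^1$ act holomorphically on $M$, with $\int\theta\ne0$ over an orbit.
If $[\theta]$ is the Lee class of an LCK metric, then it is the Lee class
of an LCK metric with positive potential.
\end{theorem}

Its proofs average a given K\"ahler form on $\tilde M$. We show that no
K\"ahler form needs to be given.

\begin{theorem}\label{main}
Let $S^1$ act holomorphically on a compact complex manifold $M$, and let
$\theta$ be a closed $1$-form with $\int\theta\neq0$ over an orbit. The
following are equivalent.
\begin{enumerate}
\item[(i)] $M$ has an LCK metric with positive potential and Lee class
$[\theta]$.
\item[(ii)] $M$ has a $d_\theta$-closed $2$-form taming $I$.
\item[(iii)] $M$ has a Hermitian form $\omega$ with
$d_\theta d^c_\theta\omega=0$.
\item[(iv)] $M$ has a Hermitian form $\omega$ with
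$d_\theta d^c_\theta\omega\le0$ on every complex tangent $2$-plane.
\end{enumerate}
\end{theorem}

\begin{remark}
Without the hypothesis on the orbits, (ii) does not even give an LCK
metric: the non-LCK Inoue surfaces mentioned above have holomorphic circle
actions without fixed points. I do not know whether the circle action can
be replaced by the assumption that the form in (ii) is $d_\theta$-exact.
\end{remark}

Averaging, as in \cite{OV-aut}, only leads from (iv) to (ii). To go further
we study the complexified action. The taming form gives a Schwarz lemma, by
which the rescaled maps of this action form a normal family. On each
invariant subvariety, either a limit of these maps takes values in a smaller
subvariety, or a real one-parameter subgroup has compact closure
(Proposition \ref{dichotomy}). The main difficulty is to find the smaller
subvariety when the flow behaves like a Jordan block; this is done by a
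Monge--Amp\`ere estimate (Lemma \ref{minorant}). In both cases we obtain a
holomorphic eigenfunction of the action, and the potential is assembled
from these eigenfunctions.

The case of compact closure uses the recent solution of a problem of
Streets and Tian \cite{ST}. Its proof is at present a preprint; all other
results used to prove Theorem \ref{main} are standard.

\begin{theorem}[{\cite[Corollary 2]{Ver}}]\label{ST}
A compact complex manifold with a closed $2$-form taming its complex
structure admits a K\"ahler metric.
\end{theorem}

We apply it once, to manifolds of dimension less than $\dim_\C M$. Thus for
$\dim_\C M\le3$ we only need the case of surfaces, which is in \cite{LZ,ST}.

The second part of the next corollary extends a theorem of Istrati
\cite{Is}, who assumed that $M$ is LCK and not K\"ahler. Her theorem in turn
generalizes a criterion of Kamishima and Ornea \cite{KO}.

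\begin{corollary}
Let $\Omega$ be a taming LCS form on $M$, with $[\theta]\ne0$.
\begin{enumerate}
\item[(a)] If $\dim_\C M\ge3$ and $M$ has a circle action as in Theorem
\ref{main}, then $M$ embeds in a linear Hopf manifold.
\item[(b)] If the Lie algebra of a compact torus in $\mathrm{Aut}(M)$
contains non-zero fields $X$ and $IX$, then $M$ has a Vaisman metric, that
is, an LCK metric with non-zero parallel Lee form.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from the embedding theorem. In (b), make $\theta$ and
$\Omega$ invariant by averaging. If the constants $\theta(X)$, $\theta(IX)$
both vanished, $X$ and $IX$ would be commuting symplectic fields for
$e^t\Omega$. The positive automorphic function $e^t\Omega(X,IX)$ would then
be constant, which is impossible. So Theorem \ref{main} applies to a circle
in the torus, and Istrati's theorem concludes.
\end{proof}

\section{The proof of the main theorem}

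The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)
are clear. From now on we assume (iv). The letter $C$ denotes positive
constants which may change from line to line.

\subsection{Averaging and passing to a cone}

Replacing $\theta$ by its $S^1$-average changes it by an exact form, which
is compensated by a conformal change of $\omega$. We may then average
$\omega$ as well, since (iv) is a convex condition. Now $\theta$ takes a
constant non-zero value on a generator $A$ of the action, and we scale $A$
so that $At=1$. The fields $A$ and $IA$ generate a holomorphic action
$\Phi_{x+iy}=\exp(xA+yIA)$ of $\C$ on $\tilde M$, commuting with $\Gamma$.
Call a form or a function {\bf homogeneous} if $\Lie_A\alpha=\alpha$. The
form $\tilde\omega=e^t\omega$ is homogeneous, and $dd^c\tilde\omega\le0$.

We first make the level sets of $t$ compact. For $\gamma\in\Gamma$ put
$\gamma'=\gamma\circ\Phi_{-\ell(\gamma)}$. These maps form a group $\Gamma'$
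preserving $t$, and a homogeneous form is automorphic exactly when it is
$\Gamma'$-invariant. Let $x_0>0$ be a period of $A$ on $M$. Then
$\Phi_{x_0}$ is a non-trivial element of the free abelian group $\Gamma$,
and $\Phi_{x_0}'=\mathrm{id}$. Choose $\Gamma_0\subset\Gamma$ such that
$\Gamma_0\oplus\langle\Phi_{x_0}\rangle$ has finite index. For
$\gamma\in\Gamma_0$, the map $\gamma'$ is a product of an element of
$\gamma\langle\Phi_{x_0}\rangle$ and of some $\Phi_x$, $0\le x\le x_0$.
Hence the action of $\Gamma_0$ by the maps $\gamma'$ is properly
discontinuous. It is free, because $\Gamma_0$ has no torsion. Put
\[
N=\tilde M/\Gamma_0'.
\]
The action $\Phi$, the function $t$ and the form $\tilde\omega$ descend to
$N$. A level set of $t$ in $N$ is identified with the space of $A$-orbits.
This is a quotient of a finite covering of $M$, so it is compact.

It suffices to find a positive homogeneous strictly plurisubharmonic
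function on $N$. Its average over the finite group $\Gamma'/\Gamma_0'$ is
then the potential required in (i).

\begin{proposition}
There is a closed homogeneous $2$-form $\sigma$ on $N$ taming $I$.
\end{proposition}

\begin{proof}
We adapt the formula and the weighted averaging of \cite{OV-aut}. Let
$\iota,\bar\iota$ be the contractions with $A^{1,0},A^{0,1}$. The
corresponding Lie derivatives are $\partial\iota+\iota\partial$ and
$\bar\partial\bar\iota+\bar\iota\bar\partial$, and $\iota$ anticommutes with
$\bar\partial$. Therefore
\[
\Lie_{A^{1,0}}\Lie_{A^{0,1}}\tilde\omega
=\partial(\iota\Lie_{A^{0,1}}\tilde\omega)
-\bar\partial(\iota\bar\iota\,\partial\tilde\omega)
+\bar\iota\iota\,\partial\bar\partial\tilde\omega .
\]
Multiplying by $4$ and taking real parts, we find a real homogeneous
$1$-form $\mu$ with
\[
\tilde\omega+\Lie_{IA}^2\tilde\omega
=(d\mu)^{1,1}+(dd^c\tilde\omega)(A,IA,\cdot,\cdot)\le(d\mu)^{1,1}.
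\]
Put $\sigma=d\int_{-\pi/2}^{\pi/2}\cos y\;\Phi_{iy}^*\mu\,dy$. Two
integrations by parts give
$\sigma^{1,1}\ge\Phi_{i\pi/2}^*\tilde\omega+\Phi_{-i\pi/2}^*\tilde\omega>0$.
\end{proof}

From here on we use the notation
\[
\omega=\sigma^{1,1},\qquad |v|^2=\sigma(v,Iv),\qquad
\lambda=\sigma(A,\cdot),\qquad r=|A|^2 .
\]
Then $d\lambda=\sigma$, and $r:N\to(0,\infty)$ is homogeneous and proper.
By homogeneity and compactness, there is a constant $\kappa$ with
\begin{equation}\label{kappa}
|\sigma(v,w)|\le\kappa|v||w|,\qquad\text{hence}\qquad
|\lambda|\le\kappa\sqrt r .
\end{equation}

We shall often use the following fact. If
$\Sigma=\Sigma^{1,1}+\rho+\bar\rho$ is a real $2$-form on a complex vector
space of dimension $p$, with $\rho$ of type $(2,0)$ and $\Sigma^{1,1}\ge0$,
then
\begin{equation}\label{power}
\Sigma^p\ge(\Sigma^{1,1})^p .
\end{equation}
Indeed, the difference is a positive combination of the non-negative forms
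$(\Sigma^{1,1})^{p-2l}\wedge\rho^l\wedge\bar\rho^l$. In particular, by
Stokes' theorem, $N$ has no compact analytic subsets of positive dimension.

\begin{definition}
A {\bf subcone} is a closed analytic subset $V\subset N$, with its reduced
structure, preserved by all $\Phi_z$. A {\bf potential along $V$} is a
smooth positive homogeneous function $\phi$ on $N$ such that $dd^c\phi$ is
positive definite on $T_pN$ for all $p\in V$. An {\bf eigenfunction} on an
irreducible subcone is a holomorphic function $f\not\equiv0$ on it with
$f\circ\Phi_z=e^{\zeta z}f$ for some $\zeta$, $\re\zeta>0$.
\end{definition}

Subcones descend to analytic subsets of the compact manifold
$N/\langle\Phi_1\rangle$, so they satisfy the descending chain condition.
Their irreducible components are subcones, and are finite in number. We
shall prove the following by Noetherian induction. The case $V=N$ gives
Theorem \ref{main}.

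\begin{theorem}\label{cone}
Every irreducible subcone carries an eigenfunction, and there is a
potential along every subcone $V$.
\end{theorem}

\subsection{A Schwarz lemma}

For real $x$, the map $\Phi_x$ multiplies distances by $e^{x/2}$. Thus the
metric completion of $N$ is $\bar N=N\cup\{o\}$, where $r(o)=0$. The sets
$\{r\le R\}\subset\bar N$ are compact, and $r$ is Lipschitz on them. The
next lemma is proved by the isoperimetric method of Gromov's Schwarz lemma
\cite{Gr}.

\begin{lemma}\label{schwarz}
There are $C,\alpha>0$ such that every holomorphic map $f$ from the unit
disc to $\{r\le1\}\subset N$ satisfies $\dist(f(z),f(0))\le C|z|^\alpha$.
\end{lemma}

\begin{proof}
The integral of $\lambda$ over a loop of length $l$ in $\{r\le1\}$ is at
most $C\min(l,l^2)$. The linear bound follows from \eqref{kappa}. The
quadratic bound is invariant under $\Phi_x$, so we may assume that
$\max r=1$ on the loop. If $l$ is small, the loop lies in a coordinate ball
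around a point of the compact set $\{r=1\}$, and bounds a disc of area at
most $Cl^2$. Otherwise the linear bound suffices.

Let $S(s)$ be the area of $f$ on a disc of radius $s$, and $l(s)$ the length
of $f$ on its boundary. Then $S(s)$ is the boundary integral of
$f^*\lambda$, and $l(s)^2\le2\pi sS'(s)$. Hence
\[
S^2\le CsS',\qquad S\le CsS'.
\]
The first inequality, integrated over $[1/2,1)$, bounds the area of $f$ on
$\{|z|<1/2\}$. The second then gives $S(s)\le Cs^{2\alpha}$ for $s\le1/4$
and all centres in $\{|z|\le1/4\}$, with a fixed $\alpha\in(0,1)$. The
Dirichlet integral of $z\mapsto\dist(f(z),f(0))$ is bounded by the area.
Morrey's lemma \cite[Theorem 7.19]{GT} gives the estimate for small $|z|$,
and the diameter of $\{r\le1\}$ is finite.
\end{proof}

Fix an irreducible subcone $W$, and put
\[
\bar W=W\cup\{o\},\qquad \|\Phi_z\|=\max_W\frac{r\circ\Phi_z}{r}.
\]
This quantity is submultiplicative, and $\|\Phi_{x+z}\|=e^x\|\Phi_z\|$ for
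$x\in\R$.

\begin{corollary}\label{normal}
If $\|\Phi_{z_j}\|$ is bounded, a subsequence of $\Phi_{z_j}$ converges
uniformly on compact subsets of $\bar W$ to a continuous map
$\Pi:\bar W\to\bar W$. Such a {\bf limit map} commutes with $\Phi$ and is
holomorphic on $\Pi^{-1}(W)$. If $\|\Phi_{z_j}\|\ge1$ for all $j$, then
$\Pi\not\equiv o$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{schwarz} to linear discs in the charts of a resolution of
$W$. It shows that the maps are equicontinuous on the resolution. As the
resolution is proper and surjective, a subsequence converges uniformly on
$W\cap\{r=1\}$. The remaining assertions follow from homogeneity and uniform
convergence.
\end{proof}

\subsection{Plurisubharmonic minorants}

A priori $\bar N$ is not a complex space, and we have no plurisubharmonic
functions on it. The following local lemma takes their place. Let
$\BB\subset\C^m$ be the unit ball and $\beta=dd^c|z|^2$.

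\begin{lemma}\label{minorant}
Given $m$ and $K$, there are $\delta,C_0>0$ and a continuous function
$\varrho$ on $\BB$ with the following property. Let a function $u\le0$ and
a real $1$-form $a$ be smooth near $\bar\BB$. Put $\Sigma=dd^cu+da$ and
$g=\Sigma^{1,1}$, and assume
\[
g\ge\beta,\qquad |\Sigma|_g\le K,\qquad |a|_g\le K .
\]
Then there is a plurisubharmonic function $v\le u/2+\varrho$ on $\BB$ with
\[
\int_\BB e^{\delta(u-v)}\beta^m\le C_0 .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} For the moment let $v$ be any smooth plurisubharmonic
function, and let $\chi\ge0$ be a test function. Put $w=u-v$ and
$\gamma=dd^cv$, so that $\Sigma-\gamma=d(d^cw+a)$. For $j+k=m-1$, Stokes'
theorem gives
\begin{multline*}
\int\chi^2e^{\delta w}(\Sigma-\gamma)\wedge\Sigma^j\wedge\gamma^k\\
=-\int e^{\delta w}(\delta\chi^2dw+2\chi\,d\chi)\wedge(d^cw+a)
\wedge\Sigma^j\wedge\gamma^k .
\end{multline*}
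Diagonalizing $\gamma$ at a point, we see that multiplication by $\gamma^k$
is a non-negative combination of restrictions to complex subspaces of
dimension $j+1$. On such a subspace, with norms taken for the restriction of
$g$, inequality \eqref{power} gives $\Sigma^{j+1}\ge g^{j+1}$ and
$dw\wedge d^cw\wedge\Sigma^j\ge m^{-1}|dw|^2g^{j+1}$. So on this subspace the
form $-(\delta\chi^2dw+2\chi\,d\chi)\wedge(d^cw+a)\wedge\Sigma^j$ is at most
$g^{j+1}$ times
\[
-\frac\delta m\chi^2|dw|^2
+C\big(\delta\chi^2|dw|+\chi|d\chi||dw|+\chi|d\chi|\big)
\le C_1\big(\delta\chi^2+\delta^{-1}|d\chi|^2\big),
\]
where $C_1$ depends only on $m$ and $K$. Fix $\delta=1/(2C_1)$. We obtain
\begin{multline}\label{step}
\int\chi^2e^{\delta w}\Sigma^{j+1}\wedge\gamma^k
\le2\int\chi^2e^{\delta w}\Sigma^{j}\wedge\gamma^{k+1}\\
+C'\int|d\chi|_\beta^2\,e^{\delta w}\beta^{j+1}\wedge\gamma^k .
\end{multline}
Here and below, $C'$ may depend on $u$ and $a$. By regularization and the
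Bedford--Taylor convergence theorem \cite{BT}, \eqref{step} holds for all
locally bounded plurisubharmonic $v$.

{\bf Step 2.} Put $\varrho=-\delta^{-1}(2m+1)\log(1-|z|^2)$, and let $v$ be
the largest plurisubharmonic function below $u/2+\varrho$. Since $\varrho$
is plurisubharmonic, $\varrho-C'\le v\le\varrho$. By the usual balayage
argument \cite{BT}, the measure $\gamma^m$ is carried by the set
$\{v=u/2+\varrho\}$. On this set, $w=v-2\varrho$.

Let $B_l=\{|z|\le1-2^{-l}\}$. For a locally bounded plurisubharmonic
function $F$, the Chern--Levine--Nirenberg inequality
\cite[Chapter III]{Dem} reads
\begin{equation}\label{CLN}
\int_{B_l}(dd^cF)^k\wedge\beta^{m-k}\le C\,4^{kl}\sup_{B_{l+1}}|F|^k .
\end{equation}
Take $\chi=1$ on $B_l$, supported in $B_{l+1}$, with $0\le\chi\le1$ and
$|d\chi|\le C2^l$. By \eqref{CLN} all integrals in \eqref{step} are bounded
as $l\to\infty$, and the last term is at most
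$C'\,4^l\,2^{-(2m+1)l}(l4^l)^{m-1}$, which tends to $0$. Using the resulting
inequalities for $j=0,\dots,m-1$, we get
\[
\int_\BB e^{\delta w}\beta^m\le\int_\BB e^{\delta w}\Sigma^m
\le2^m\int_\BB e^{\delta w}\gamma^m
=2^m\int_\BB e^{-2\delta\varrho}e^{\delta v}\gamma^m .
\]
Finally, $e^{\delta v}\gamma^m\le(m/\delta)^m(dd^ce^{\delta v/m})^m$. Apply
\eqref{CLN} to $F=e^{\delta v/m}$, using only $v\le\varrho$. The shell
$B_l\setminus B_{l-1}$ contributes at most $C4^{ml}2^{-(2m+1)l}=C2^{-l}$ to
the last integral, where $C$ depends only on $m$ and $K$. Summing over $l$
proves the lemma.
\end{proof}

\subsection{Averaging along the conjugate flow}

We keep the irreducible subcone $W$. Since $IA(\log r)$ is bounded, the
number
\[
c=\lim_{y\to+\infty}\frac{\log\|\Phi_{iy}\|}y
=\inf_{y>0}\frac{\log\|\Phi_{iy}\|}y
\]
is finite. Let $\Psi_y=\Phi_{(i-c)y}$ be the flow of $\xi=IA-cA$. For
$y\ge0$ we have $\|\Psi_y\|\ge1$, and $\|\Psi_y\|$ grows subexponentially.

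\begin{proposition}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(a)] Some limit map $\Pi\not\equiv o$ takes values in $E\cup\{o\}$,
for a subcone $E\subsetneq W$.
\item[(b)] The closure of $\{\Psi_y|_W\}_{y\in\R}$ is a compact group of
automorphisms of $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: the bounded case.} Suppose $\|\Psi_y\|$ is bounded for $y\ge0$.
We argue as in the iteration theory of holomorphic maps (compare
\cite{Bed}). Choose $y_j>0$ such that $s_j=y_{j+1}-y_j\to\infty$,
$\Psi_{y_j}\to\Pi$ and $\Psi_{s_j}\to\Pi'$. Then $\Pi\not\equiv o$ and
$\Pi'\circ\Pi=\Pi$. The fixed set $E$ of $\Pi'$ in $W$ is closed, and $\Pi'$
is holomorphic near it, so $E$ is a subcone. If $E\ne W$, we have (a).
Otherwise $\Psi_{-y}=\lim\Psi_{s_j-y}$ on $W$. Then $\|\Psi_y\|$ is bounded
for all $y\in\R$, and Corollary \ref{normal} gives (b).

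In the rest of the proof, $\|\Psi_y\|$ is unbounded for $y\ge0$. Let $G_y$
be the map $\Phi_x\circ\Psi_y$, with $x\in\R$ chosen so that $\|G_y\|=1$.

{\bf Step 2: an invariant function.} There are real functions
$k_j\in C^\infty_c(0,\infty)$ with
\[
\int k_j^2\,\|\Psi_y\|\,dy=1,\qquad
\epsilon_j^2:=\int (k_j')^2\,\|\Psi_y\|\,dy\longrightarrow0 .
\]
Indeed, $\int_0^\infty e^{-2y/j}\|\Psi_y\|dy$ is finite and tends to
infinity with $j$. So it suffices to cut off $e^{-y/j}$ near $0$ and far to
the right, and to normalize. Define on $N$
\[
\lambda_j=\int k_j^2\,\Psi_y^*\lambda\,dy,\qquad \sigma_j=d\lambda_j,\qquad
h_j=\int k_j^2\;r\circ\Psi_y\,dy,\qquad b_j=\Lie_\xi\lambda_j .
\]
The form $\sigma_j$ tames $I$; let $|\cdot|_j$ be its norm. By the
Cauchy--Schwarz inequality, $|\sigma_j|_j\le\kappa$. Also
$\lambda_j=\sigma_j(A,\cdot)$ and $h_j=|A|_j^2=\lambda_j(\xi)$. As
$b_j=-\int2k_jk_j'\,\Psi_y^*\lambda\,dy$, the same inequality and
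\eqref{kappa} give
\begin{equation}\label{small}
h_j\le r,\qquad |b_j|_j\le2\kappa\epsilon_j\sqrt r
\qquad\text{at all points of }W.
\end{equation}

The function $h_j$ is an average of the functions $r\circ G_y$ for a
probability measure. By Corollary \ref{normal}, their restrictions to
$W\cap\{r=1\}$ form a relatively compact family of non-negative continuous
functions, each with maximum $1$. Their integrals against a fixed finite
measure of full support are therefore bounded below. Passing to a
subsequence, $h_j$ converges locally uniformly on $W$ to a homogeneous
function $h\ge0$, and $h\not\equiv0$. Since $\xi h_j=b_j(\xi)\to0$ by
\eqref{small}, the function $h$ is $\Psi$-invariant.

Thus $E=\{h=0\}\subsetneq W$ is closed and $\Phi$-invariant, and
$h\circ G_y=h/\|\Psi_y\|$. Take a limit $\Pi$ of $G_y$ along a sequence with
$\|\Psi_y\|\to\infty$. Then $\Pi\not\equiv o$ and
$\Pi(W)\subset E\cup\{o\}$. It remains to show that $E$ is analytic.

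{\bf Step 3.} {\it Let $f$ be a holomorphic map from a neighbourhood of
$\bar\BB$ to $W$, with $h\circ f\not\equiv0$. Then $f^{-1}(E)\cap\BB$ lies
in a proper analytic subset of $\BB$.}

Put $\tau_j=\sqrt{\epsilon_j}$. We compute at points of $f(\bar\BB)$, with
$j$ large, and temporarily omit the index $j$; so $\omega$ and the norms
refer to $\sigma_j$. All constants are independent of $j$. By \eqref{small},
$|b\wedge\lambda|\le\tau/2$ and $|b|\le\sqrt\tau$. Cartan's formula gives
$dh=\vartheta+b$, where $\vartheta=-\sigma(\xi,\cdot)$. We have
\[
\vartheta(A)=\lambda(\xi)=h>0,\qquad\vartheta(\xi)=\lambda(A)=0 .
\]
Let $P$ be the complex linear projection of $TN$ onto
$\ker\vartheta\cap\ker I\vartheta$ along the span of $A$ and $\xi$. Both
forms
\[
h\sigma-\vartheta\wedge\lambda\qquad\text{and}\qquad
e=(1+c^2)\lambda-I\vartheta-c\vartheta
\]
vanish on contraction with $A$ and with $\xi$. Hence the first equals
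$hP^*\sigma$, and the second satisfies $|e(v)|=|e(Pv)|\le C\sqrt h\,|Pv|$.
It follows that
\[
d\Big(\frac\lambda{\tau+h}\Big)
=\frac{hP^*\sigma+\tau\sigma-b\wedge\lambda}{(\tau+h)^2}.
\]
Consider the Hermitian form
$\omega'=(hP^*\omega+\tau\omega)/(\tau+h)^2$. The displayed $2$-form has
$(1,1)$-part at least $\omega'/2$, and $\omega'$-norm at most $\kappa+1$.
Moreover, with $U=\log(\tau+h)$,
\[
(1+c^2)\frac\lambda{\tau+h}=d^cU+c\,dU+a,\qquad
a=\frac{e-Ib-cb}{\tau+h},\qquad |a|_{\omega'}\le C .
\]
So $dd^cU+da=(1+c^2)\,d\big(\lambda/(\tau+h)\big)$.

Now restore the index. We have shown that the functions
\[
u_j=\log(\tau_j+h_j\circ f)+|z|^2-C
\]
and the forms $f^*a_j$ satisfy the hypotheses of Lemma \ref{minorant}, with
$K$ independent of $j$. Let $v_j$ be the minorants it provides. The $u_j$
are uniformly bounded on a small ball where $h\circ f>0$, so the integrals
of $e^{-\delta v_j}$ over this ball are bounded. A subsequence of $v_j$
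therefore converges in $L^1_{\mathrm{loc}}$ to a plurisubharmonic function
$v\not\equiv-\infty$, and
\[
v\le\tfrac12\log(h\circ f)+\varrho+C .
\]
By Lemma \ref{schwarz}, the functions $r\circ G_y\circ f$ are uniformly
$\alpha$-H\"older on $\bar\BB$. Hence so is $h\circ f$. Thus $v$ has Lelong
number at least $\alpha/2$ at every point of $f^{-1}(E)\cap\BB$. The points
with this property form a proper analytic subset, by Siu's theorem
\cite{Siu1}.

{\bf Step 4.} We prove by induction on $m$ that $f^{-1}(E)$ is analytic for
every holomorphic map $f$ from a manifold of dimension at most $m$ to $W$.
This is clear for $m=0$. The statement is local, so let the source be a
ball. If $h\circ f\equiv0$, there is nothing to prove. Otherwise, by Step 3,
$f^{-1}(E)$ lies in an analytic set $Y$ of smaller dimension. Let
$\nu:\hat Y\to Y$ be a resolution. The set $(f\circ\nu)^{-1}(E)$ is analytic
by induction. Its image $f^{-1}(E)$ is analytic by the proper mapping
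theorem.

Applying this to a resolution of $W$, we conclude that $E$ is analytic.
\end{proof}

\subsection{Eigenfunctions}

We need Rad\'o's theorem in the following form. Let $f$ be a continuous
function on a reduced complex space, holomorphic outside its zero set. Then
$f$ is holomorphic on the regular part, and {\it locally, all large powers
of $f$ are holomorphic}. To see the second assertion, note that $f$ is
integral over $\mathcal O$. The coherent sheaf $\mathcal O[f]/\mathcal O$ is
supported in $\{f=0\}$. If $\mathcal J$ is its annihilator, the
Nullstellensatz gives $f^k\in\mathcal J\cdot\mathcal O[f]\subset\mathcal O$
for large $k$. In our applications $f$ is equivariant for a cocompact
action, so one exponent works everywhere.

\begin{proposition}\label{eigen}
Let $W$ be an irreducible subcone, and assume Theorem \ref{cone} for all
subcones properly contained in $W$. Then $W$ carries an eigenfunction.
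\end{proposition}

\begin{proof}[Proof in case (a) of Proposition \ref{dichotomy}]
Let $U$ be a connected component of $W_\reg\cap\Pi^{-1}(W)$, and let $W'$ be
the smallest closed analytic set containing $\Pi(U)$. It is an irreducible
subcone contained in $E$, so it carries an eigenfunction $f$. Note that
$f\to0$ at $o$. The function equal to $f\circ\Pi$ on $U$ and to $0$ on
$W_\reg\setminus U$ is continuous, and is not identically zero by the choice
of $W'$. It is holomorphic by Rad\'o's theorem. Hence $U$ is dense, and
$\Pi(W)\subset W'\cup\{o\}$. Now $f\circ\Pi$ is continuous on $W$ and
holomorphic outside its zero set. A large power of it is an eigenfunction.
\end{proof}

\begin{proof}[Proof in case (b)]
{\bf Step 1: a compact quotient.} Let $T$ be the compact connected abelian
group given by (b). It commutes with $\Phi$ and acts faithfully on the
compact space $W/\langle\Phi_1\rangle$. The automorphism group of this space
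is a complex Lie group acting holomorphically \cite{Ka}. So $T$ is a torus,
and its action complexifies. These actions are locally restrictions of
smooth maps of the ambient manifold. Consequently, the functions and forms
constructed in Steps 1 and 2 are locally restrictions of smooth ones, and
estimates for them hold uniformly up to the singular points of $W$.

Let $\bar\lambda$ be the $T$-average of $\lambda|_W$. It is homogeneous, and
$d\bar\lambda(v,Iv)\ge C^{-1}|v|^2$. The function $\bar\lambda(\xi)$ is the
average of $r$. Choose $\xi'\in\Lie T$ generating a circle, so close to
$\xi$ that $H=\bar\lambda(\xi')$ and $|\xi'|^2$ are comparable to $r$.
Rescale $\xi'$ to have minimal period $2\pi$, and put $B=-I\xi'$. Since
$dH=-d\bar\lambda(\xi',\cdot)$, the function $B(\log H)$ lies between two
positive constants. Thus $B$ and $\xi'$ generate an effective proper
$\C^*$-action on $W$ with finite stabilizers. The quotient
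\[
Q=W/\C^*=\{H=1\}/S^1
\]
is a compact irreducible complex space \cite{Ho}. Let $k$ be divisible by
the orders of all stabilizers. The holomorphic functions of weight $k$ for
$\C^*$ are the sections of a line bundle $\mathcal L$ on $Q$.

Let $Z\subsetneq W$ be the subcone of points which are singular or have a
non-trivial stabilizer. Then $W\setminus Z$ is a principal $\C^*$-bundle
over a smooth open set $Q^\circ\subset Q$. For a tangent vector $v$ of
$Q^\circ$, let $\|v\|$ be the infimum of the lengths of its lifts to $TW$ at
points of $\{H=1\}$. If $\omega_Q$ is a Hermitian form on the space $Q$,
then $\omega_Q(v,Iv)\le C\|v\|^2$.

{\bf Step 2: two connections.} Let $\eta_1$ be the pullback of
$\bar\lambda|_{\{H=1\}}$ by the projection along the trajectories of $B$.

By assumption there is a potential along $Z$. Let $\phi$ be the $T$-average
of its restriction to $W$. Along a trajectory of $B$ in $Z$, the function
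$\phi$ is strictly convex, and tends to $0$ and $\infty$ at the two ends. So
the trajectory crosses $\{\phi=1\}$ once, transversally. The time elapsed
since this crossing extends to a $\xi'$-invariant function $\psi$ on a
$\C^*$-invariant neighbourhood of $Z$, with $B\psi=1$, and with $\phi=1$ on
$\{\psi=0\}$. Put $\eta_2=d^c\psi$.

Both $\eta_1$ and $\eta_2$ are $\C^*$-invariant, equal to $1$ on $\xi'$ and
to $0$ on $B$. Hence $d\eta_1$, $d\eta_2$ and $b=\eta_1-\eta_2$ descend to
$Q^\circ$, where they are defined. After shrinking the neighbourhood of $Z$,
\begin{equation}\label{conn}
d\eta_1(v,Iv),\ d\eta_2(v,Iv)\ge C^{-1}\|v\|^2,\qquad |b(v)|\le C\|v\| .
\end{equation}
For the lower bounds, lift $v$ to the maximal complex subspace tangent to
$\{H=1\}$, respectively $\{\phi=1\}$. On these subspaces
$d\eta_1=d\bar\lambda$, respectively $d\eta_2=dd^c\phi/B\phi$.

{\bf Step 3: a taming form on a resolution.} By Hironaka's theorem there is
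a resolution $\nu:X\to Q$, biholomorphic over $Q^\circ$, and an effective
divisor $D$ with support $\nu^{-1}(Q\setminus Q^\circ)$ such that $-D$ is
$\nu$-ample. Let $s_D$ be the canonical section of $\mathcal O(D)$, and
$p=\log|s_D|$. For a suitable metric, $dd^cp$ agrees off $D$ with a smooth
form $\Theta$ such that $\Theta+C\nu^*\omega_Q>0$ on $X$.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and
to $1$ on $[-1,\infty)$. Fix a smooth convex function $G$ with $G(s)=s$ for
$s\le-3$, with $G'\le2$, and with $G''>0$ on $[-2,-1]$. For small rational
$\epsilon>0$, evaluate $\chi$ and $G$ at $\epsilon^2p$, and put
\[
\eta=\chi\eta_1+(1-\chi)\eta_2+\epsilon^{-1}d^cG .
\]
(If $Z=\emptyset$, take $X=Q$, $D=0$, $\eta=\eta_1$.) Then
\[
d\eta=\chi\,d\eta_1+(1-\chi)\,d\eta_2+\epsilon^2\chi'\,dp\wedge b
+\epsilon^3G''\,dp\wedge d^cp+\epsilon G'\,\Theta .
\]
On $(v,Iv)$, the sum of the third and fourth terms is at least
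$-C\epsilon\|v\|^2$. As $1\le G'\le2$, \eqref{conn} shows that for small
$\epsilon$ the form $(d\eta)^{1,1}$ dominates, on $X\setminus D$, a
Hermitian form of $X$.

Near $D$ we have $\eta=d^c(\psi+\epsilon p)$. There, $d\eta$ is the
curvature of a continuous metric, smooth off $D$, on the $\Q$-line bundle
\[
\mathcal L_\epsilon=k^{-1}\nu^*\mathcal L-\epsilon D .
\]
The local weights of this metric are continuous and uniformly strictly
plurisubharmonic off $D$. They are therefore strictly plurisubharmonic
across $D$. By Richberg's regularization \cite[Chapter I]{Dem}, the metric
can be made smooth, keeping its curvature positive and leaving it unchanged
outside a small neighbourhood of $D$. We obtain a smooth closed taming form
$\sigma_X$ on $X$, in the class $2\pi c_1(\mathcal L_\epsilon)$.

{\bf Step 4.} By Theorem \ref{ST}, $X$ has a K\"ahler form $\omega_X$. As in
\cite{LZ}, we use the Demailly--P\u aun criterion \cite[Theorem 4.2]{DP}: a
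real $(1,1)$-class $\alpha$ is K\"ahler if
$\int_Y\alpha^j\wedge\omega_X^{\dim Y-j}>0$ for all irreducible analytic
$Y\subset X$ and $1\le j\le\dim Y$. For $\alpha=[\sigma_X]$ these
inequalities follow from \eqref{power}. So $\mathcal L_\epsilon$ is ample,
by Kodaira's theorem.

Consequently a positive power of $\nu^*\mathcal L$ has a non-zero section
vanishing on $D$. It is a function on $W\setminus Z$, of positive weight for
$\C^*$, which extends continuously by zero to $Z$. A power of it is
holomorphic on $W$, so $H^0(Q,\mathcal L^l)\ne0$ for some $l>0$. The group
$\C$ acts holomorphically on this finite-dimensional space through $\Phi$.
Let $f$ be a common eigenvector, $f\circ\Phi_z=e^{\zeta z}f$. Having
positive weight for $\C^*$, the function $f$ tends to $0$ at $o$. Hence
$\re\zeta>0$.
\end{proof}

\subsection{Construction of the potential}

We now complete the induction. It is modelled on the proofs of the
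ampleness and K\"ahlerness criteria of Grauert \cite{Gra} and
Demailly--P\u aun \cite{DP}.

\begin{proof}[Proof of Theorem \ref{cone}]
The function $r$ is a potential along the empty set. Let $V\neq\emptyset$ be
a subcone, and assume the theorem for all smaller ones. Let $W$ be an
irreducible component of $V$. By Proposition \ref{eigen}, $W$ carries an
eigenfunction $f$. Put $s=1/\re\zeta$, so that $|f|^s$ is homogeneous. Let
$\phi_0$ be a potential along the subcone $\{f=0\}$. The function
$q=|f|^s/\phi_0$ on $W$ is $A$-invariant. Fix $q_0>0$ such that $\phi_0$ is
strictly plurisubharmonic near $\{q\le3q_0\}$.

{\bf Step 1: the fibres of $f$.} For $z\ne0$, the function $\phi_0$ is an
exhaustion of $f^{-1}(z)$. It is strictly plurisubharmonic outside a compact
set, since $q\to0$ at infinity on this fibre. The fibre has no compact
analytic subsets of positive dimension, so it is Stein by Narasimhan's
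theorem \cite{Na}. By \cite{Siu2} it has a Stein neighbourhood in $N$. Let
$w_z$ be a smooth strictly plurisubharmonic function on this neighbourhood.

On $K=\{q\ge q_0/4\}$ the functions $|f|^s$ and $r$ are comparable, so
$f:K\to\C^*$ is proper. Cover the unit circle by the positivity sets of
finitely many bump functions $\chi_i$. Each is supported in a disc around a
point $z_i$, so small that $w_{z_i}$ is defined on the preimage in $K$ of
its closure. Put
\[
w=\int_\R e^{-x}\,\Phi_x^*\Big(\sum_i\chi_i(f)^2w_{z_i}\Big)dx,\qquad
\varpi=d\log|f|\wedge d^c\log|f| .
\]
The function $w$ is homogeneous on $K$. In $dd^c(\chi_i(f)^2w_{z_i})$, the
terms with derivatives of $\chi_i$ are bounded below by
$-\frac12\chi_i(f)^2dd^cw_{z_i}-C\varpi$. Every $A$-orbit in $K$ meets
$\{|f|=1\}$. Hence
\begin{equation}\label{w}
dd^cw\ge C^{-1}\omega-Cr\varpi\qquad\text{on }K\cap W_\reg .
\end{equation}

{\bf Step 2: a potential on $W_\reg$.} Let $G$ be a smooth convex function
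with $G(q)=2q_0$ for $q\le q_0$ and $G(q)=q$ for $q\ge3q_0$. Then $G'\ge0$
and $G-qG'\ge0$. The function $\phi_1=\phi_0G(q)$ is a convex function of
the pair $(|f|^s,\phi_0)$, so on $W_\reg$
\[
dd^c\phi_1\ge G'(q)\,s^2|f|^s\varpi+\big(G(q)-qG'(q)\big)\,dd^c\phi_0 .
\]
This is at least $C^{-1}\omega$ on $\{q\le q_0\}$. It is at least
$C^{-1}r\varpi$ on $\{q\ge q_0\}$, because $r\varpi\le C\omega$ there.
Choose a smooth $\chi$ with $\chi(q)=0$ for $q\le q_0/2$ and $\chi(q)=1$ for
$q\ge q_0$. By \eqref{w}, for small $\delta>0$ the homogeneous function
$\phi_2=\phi_1+\delta\chi(q)w$ satisfies
\begin{equation}\label{phi2}
C^{-1}r\le\phi_2\le Cr,\qquad|d\phi_2|^2\le Cr,\qquad
dd^c\phi_2\ge C^{-1}\omega\qquad\text{on }W_\reg .
\end{equation}
All the bounds are uniform near the singular points, because $f$ extends
locally to a holomorphic function on $N$.

{\bf Step 3: gluing.} Let $Z\subsetneq V$ be the union of the singular locus
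of $W$ and the other components of $V$. Then $V\setminus Z$ is open in
$W_\reg$. Let $\phi_Z$ be a potential along $Z$.

On the compact manifold $N/\langle\Phi_1\rangle$ there is a
quasi-plurisubharmonic function with logarithmic poles along the image of
$Z$, and smooth elsewhere \cite[Lemma 2.1]{DP}. Averaging it along $A$, we
get an $A$-invariant function $p\le-1$, smooth on $N\setminus Z$ and tending
to $-\infty$ at $Z$, with $dd^cp\ge-C\omega/r$. The function $u=\log(-p)\ge0$
satisfies
\[
-dd^cu\ge du\wedge d^cu-C\omega/r .
\]
Let $F$ be a smooth convex function vanishing on $(-\infty,0]$, with
$F(1)=1$. Put $\phi_\epsilon=\phi_2F(1-\epsilon u)$ on $V\setminus Z$. This
function vanishes near $Z$. With $F$ and $F'$ evaluated at $1-\epsilon u$,
\begin{align*}
dd^c\phi_\epsilon&\ge F\,dd^c\phi_2
-\epsilon F'\big(\phi_2\,dd^cu+d\phi_2\wedge d^cu+du\wedge d^c\phi_2\big)\\
&\ge F\,dd^c\phi_2-C\epsilon\,\omega ,
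\end{align*}
by \eqref{phi2} and the Cauchy--Schwarz inequality.

Choose $\delta'>0$ such that
$\frac12dd^c\phi_2+\delta'dd^c\phi_Z\ge C^{-1}\omega$ on $W_\reg$. Choose an
$A$-invariant neighbourhood of $Z$ on which $dd^c\phi_Z\ge C^{-1}\omega$.
For small $\epsilon$ we have $F\ge1/2$ outside this neighbourhood. So for
small $\epsilon$ the function $\phi_\epsilon+\delta'\phi_Z$ is strictly
plurisubharmonic on the whole manifold $V\setminus Z$.

Extend $\phi_\epsilon$ to a smooth non-negative homogeneous function on $N$
vanishing on an $A$-invariant neighbourhood $U$ of $Z$. Let $\varsigma\ge0$
be a smooth $A$-invariant function vanishing on $V$ and equal, near
$V\setminus U$, to the squared distance from $V$ in the metric $\omega/r$.
At points of $V$ we have $dd^c(r\varsigma)\ge0$. At points of $V\setminus U$
the kernel of this form is exactly $TV$. As $V\setminus U$ is compact modulo
the flow of $A$, the function
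\[
\phi_\epsilon+\delta'\phi_Z+Cr\varsigma
\]
is a potential along $V$ for large $C$. This proves Theorem \ref{cone}, and
with it Theorem \ref{main}.
\end{proof}

\end{document}
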